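\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{\bf Fixed-endpoint Path Covers of Cocomparability Graphs\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} In the $k$-fixed-endpoint path cover problem, or kPC, the vertices of a graph are to be partitioned into as few paths as possible so that each of $k$ given terminals is an endpoint. We prove that kPC is solvable in polynomial time on cocomparability graphs, even when $k$ is part of the input. These graphs include the interval, permutation and trapezoid graphs. In particular, the existence of a Hamiltonian path between two given vertices can be decided in polynomial time on all of them. Damaschke asked the latter question, and Asdre and Nikolopoulos the former, for interval graphs. More generally, for nonnegative vertex weights we find a heaviest family of disjoint paths with a prescribed set of endpoints. The results remain true for graphs that become cocomparability graphs after the deletion of a fixed number of vertices.

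\medskip
\noindent{\bf Keywords:} perfect graphs, cocomparability graphs, permutation graphs, fixed-endpoint path cover, Hamiltonian path, longest path.
\end{quote}

\section{Introduction}

{\bf Framework--Motivation.} A \emph{path cover} of a graph $G$ is a set of vertex-disjoint paths that together contain every vertex. Finding a smallest one includes the Hamiltonian path problem (HP), and so it is NP-hard already on chordal bipartite graphs and strongly chordal split graphs \cite{Muller}. It is polynomial on \emph{cocomparability graphs}, the incomparability graphs of partial orders \cite{DDKS,CDH}. This class contains the interval graphs, permutation graphs, trapezoid graphs and cographs.

Much less is known when endpoints are prescribed. In the problems 1HP and 2HP, one or both ends of the Hamiltonian path are given. Damaschke \cite{Dam} asked in 1993 for their complexity on interval graphs. Asdre and Nikolopoulos \cite{AN} solved 1HP on that class, as a consequence of the case $k=1$ of the following problem, and they asked about general $k$.

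\medskip
\noindent Problem kPC: Given a graph $G$ and a set $T$ of $k$ vertices, called \emph{terminals}, find a smallest path cover of $G$ in which every terminal is an endpoint of its path. One-vertex paths are allowed.

\medskip
The algorithms for HP on cocomparability graphs rest on the fact that a path can be rearranged so as to follow the partial order. Prescribed ends prevent this. Consider the intervals $J_i=[-(n-i+1),\,n-i+1]$ for $1\le i\le n$, and the points $p_i=(-1)^i(n-i)$ for $0\le i\le n$. In their intersection graph, the only Hamiltonian path from $p_0$ to $p_n$ is $p_0J_1p_1\cdots J_np_n$, which changes direction again and again. The 2HP problem on interval graphs is still listed as open in \cite{BFG} and, in 2024, in \cite{BRS}.

\medskip
\noindent{\bf Contribution.} We show that kPC is polynomial on all cocomparability graphs, with an exponent that does not depend on $k$ (Theorem~\ref{t:kpc}). In fact, given a set $T$ and nonnegative vertex weights, we find in polynomial time a heaviest family of disjoint paths whose set of endpoints is $T$ (Theorem~\ref{t:time}). This also solves 1HP, 2HP and the longest path problem between two given vertices.

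For every fixed $d$, the same holds for graphs that become cocomparability graphs after the deletion of $d$ vertices (Theorem~\ref{t:near}). Hamiltonian cycles, longest cycles and minimum path covers can therefore be found in polynomial time on those graphs too. These results classify the complexity of the problems. The exponent we obtain is very large, and the algorithm is not intended for practical use.

The proof rests on a structure theorem. We order the vertices by a weighted height in the partial order and take an optimal solution that is lexicographically first. Arbitrarily many of its edges may pass over a position of this ordering, but their later ends contain no large clique. From this we deduce that the vertex set can be split recursively into sets that have short descriptions and that only a bounded number of solution edges leave.

\medskip
\noindent{\bf Related Work.} Li and Wu \cite{LW} solved the case $k=1$ on interval graphs in linear time. For arbitrary $k$, polynomial algorithms were known on cographs \cite{ANco} and proper interval graphs \cite{ANpi,MU}. Without prescribed endpoints, cocomparability graphs admit polynomial algorithms for Hamiltonian cycle \cite{DS} and longest path \cite{IN,MC}. Golovach et al.\ \cite{GKS} proved that Hamiltonicity is fixed-parameter tractable in the deletion distance to proper interval graphs. When $T=V(G)$, kPC is the maximum matching problem, which on cocomparability graphs is equivalent to two-processor scheduling \cite{FKN}.

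Several of our tools have earlier sources. Ordering by levels is classical in scheduling \cite{Gabow}. Our exchanges are built from the usual two-edge switch, and the use of predecessors on oriented paths follows Chv\'atal and Erd\H{o}s \cite{CE}. Splitting a subproblem at the place where its highest-priority element is used is an idea found in \cite{Bap,IMN}. Dynamic programming over subsets of a partial order with bounded descriptions also underlies the recent algorithms for unit-job scheduling on a fixed number of machines \cite{OAI,Jansen}. We use no theorem from these papers.

\medskip
\noindent{\bf Road Map.} Section~2 introduces the vertex ordering and the switch operation. Section~3 states the algorithm, and Section~4 proves the structure theorem on which its correctness depends. Section~5 treats graphs close to cocomparability graphs, and Section~6 lists some remaining questions.

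\section{Theoretical Framework}

The input graph $G=(V,E)$ is finite and simple, with $n\ge2$ vertices. We write $u\sim v$ if $uv\in E$. A terminal set $T\subseteq V$ is fixed. We put $f(v)=1$ for $v\in T$ and $f(v)=2$ otherwise, and $f(S)=\sum_{v\in S}f(v)$.

\subsection{Structural Properties of Cocomparability Graphs}

Until Section~5, $G$ is a cocomparability graph. Thus there is a strict partial order $\prec$ on $V$ such that two distinct vertices are adjacent exactly when they are incomparable. One can decide in polynomial time whether such an order exists, and find one if it does \cite{Gol}. This is the only external result that we need.

Define the \emph{height} of a vertex by
\[
h(v)=\max\{h(u)+f(u): u\prec v\},
\]
with $h(v)=0$ if $v$ is minimal. The \emph{span} of $v$ is the interval $[h(v),\,h(v)+f(v))$. We sort the vertices by nondecreasing height, breaking ties arbitrarily, and identify them with $1,\dots,n$ in this order. Thus $u\prec v$ implies $u<v$, and $u<v$ implies $h(u)\le h(v)$.

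\begin{lemma}\label{l:order}
The following hold.
\begin{enumerate}
\item[(i)] If $u\prec y$, $x\sim y$ and $h(x)\le h(u)$, then $x\sim u$.
\item[(ii)] Let $Q$ be a path of $G$, and let $w$ be a vertex that is not on $Q$ and has no neighbor on $Q$. Then either $w\prec q$ for all $q\in Q$, or $q\prec w$ for all $q\in Q$.
\item[(iii)] Distinct vertices with intersecting spans are adjacent.
\item[(iv)] For every $y$ there is a chain $u_1\prec\dots\prec u_s\prec y$ such that the spans of $u_1,\dots,u_s$ partition $[0,h(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $u\prec x$ contradicts $h(x)\le h(u)$, and $x\preceq u$ contradicts $x\sim y$. If (ii) fails, then $q\prec w\prec q'$ for two consecutive vertices $q,q'$ of $Q$, although $q\sim q'$. Comparable vertices have disjoint spans, which gives (iii). For (iv), start at $y$ and pass repeatedly to a vertex that attains the maximum in the definition of $h$.
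\end{proof}

\subsection{Linkages and the Switch Operation}

We solve a slightly more general problem, which is needed in Section~5. Let $M$ be a set of $r$ disjoint pairs of terminals, called \emph{ties}. Ties are regarded as additional edges, separate from those of $G$. A set $F\subseteq E$ is a \emph{$(T,M)$-linkage}, or simply a linkage, if
\begin{itemize}
\item[$\circ$] every terminal has degree $1$ in $F$, and every other vertex has degree $0$ or $2$; and
\item[$\circ$] the multigraph $F+M$ is a forest.
\end{itemize}
A vertex of positive degree in $F$ is \emph{covered}. Given nonnegative integer vertex weights, the weight of $F$ is the total weight of the covered vertices. If $M=\emptyset$, we speak of a \emph{$T$-linkage}. This is a family of disjoint nontrivial paths whose set of endpoints is $T$. The kPC problem on cocomparability graphs needs only the case $r=0$.

Let $H$ be a multigraph of maximum degree at most two. A loop or a pair of parallel edges counts as a cycle. We orient each component as a directed path or cycle. For distinct edges $ab$ and $cd$, the \emph{switch}
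\[
(ab,cd)\mapsto(ac,bd)
\]
deletes the first two edges and adds the last two. It preserves all degrees.

\begin{lemma}\label{l:switch}
The switch $(ab,cd)\mapsto(ac,bd)$ has the following effects.
\begin{enumerate}
\item[(i)] If the edges lie in one component, with $a\to b$ and $c\to d$, then this component keeps its vertex set and its kind (path or cycle).
\item[(ii)] If they lie on different paths, the result is two paths.
\item[(iii)] If they lie in different components, one of which is a cycle, these merge into one component of the same kind as the other.
\end{enumerate}
Consequently, if $H$ is a forest, then:
\begin{enumerate}
\item[(iv)] among any three edges $a_ib_i$ there are two for which $(a_ib_i,a_jb_j)\mapsto(a_ia_j,b_ib_j)$ gives a forest;
\item[(v)] any two edges $ab,cd$ can be replaced by $ac,bd$ or by $ad,bc$ so that the result is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
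In (i), the stretch between the two edges is reversed. In (ii), each half of one path is joined to a half of the other. In (iii), the cycle is opened and inserted into the other component. For (iv), take two edges that are both directed from $a_i$ to $b_i$, or both from $b_i$ to $a_i$, and apply (i) or (ii). For (v), name the ends so that $a\to b$ and $c\to d$, and do the same.
\end{proof}

\section{The Algorithm}

Put
\[
\omega=8(r+4)^2,\qquad \beta=4\omega^2+6 .
\]
For $0\le t\le n$ and $Y\subseteq V$, let
\[
B_t=\{t+1,\dots,n\},\qquad D_t(Y)=\{w\in B_t: w\preceq y\text{ for some }y\in Y\}.
\]
A \emph{block} is a single vertex, or a nonempty set $D\setminus D'$ where, for a common $t$, each of $D$ and $D'$ is either $B_t$ or a set $D_t(Y)$ with $|Y|\le\omega$. There are $n^{O(\omega)}$ blocks, and $V$ is one of them.

A \emph{partial solution} on a block $Z$ is a pair $(C,A)$ such that $T\cap Z\subseteq C\subseteq Z$, the set $A$ is an acyclic set of edges of $G[C]$, and the numbers $f(v)-\deg_A(v)$ for $v\in C$ are nonnegative and have sum at most $\beta$. We call these numbers \emph{deficiencies}. A vertex of $C$ is \emph{open} if its deficiency is positive. The weight of $(C,A)$ is the weight of $C$. Its \emph{type} records
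\begin{itemize}
\item[$\circ$] the open vertices and their deficiencies; and
\item[$\circ$] the partition, into components of $(C,A)$, of the open vertices and the ends of ties that lie in $Z$.
\end{itemize}

\bigskip
\noindent{\it Algorithm Heaviest\_Linkage}

\smallskip
\noindent{\it Input:} a cocomparability graph $G$, terminals $T$, ties $M$, and nonnegative vertex weights.

\smallskip
\noindent{\it Output:} a $(T,M)$-linkage of maximum weight, if a linkage exists.
\begin{enumerate}
\item Compute $\prec$, the heights and the numbering of the vertices. List all blocks.
\item For each one-vertex block, store all its partial solutions.
\item Process the other blocks $Z$ in order of size. Consider every partition of $Z$ into two blocks $Z_1,Z_2$, every pair $(C_1,A_1),(C_2,A_2)$ stored for them, and every set $L$ of at most $\beta$ edges joining open vertices of $C_1$ to open vertices of $C_2$. Among the pairs $(C_1\cup C_2,\,A_1\cup A_2\cup L)$ that are partial solutions on $Z$, store a heaviest one of each type.
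\item Among the pairs $(C,A)$ stored for $V$ that have no open vertex and for which $A+M$ is a forest, choose a heaviest one and return $A$. If there is none, report that no linkage exists.
\end{enumerate}

Any set returned is a linkage. Call a linkage $F$ \emph{decomposable} if $V$ can be split recursively into two parts, down to single vertices, so that every set that occurs is a block and at most $\beta$ edges of $F$ have exactly one end in it.

\begin{lemma}\label{l:dp}
If $F$ is a decomposable linkage, then Algorithm Heaviest\_Linkage returns a linkage at least as heavy as $F$.
\end{lemma}

\begin{proof}
For a set $Z$ of the decomposition, let $F_Z$ consist of the covered vertices of $Z$ and the edges of $F$ inside $Z$. Its total deficiency is the number of edges of $F$ that leave $Z$, so $F_Z$ is a partial solution. We show by induction that the algorithm stores for $Z$ a partial solution of the same type and at least the same weight.

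This is clear for one vertex. Suppose that $Z$ splits into $Z_1,Z_2$, and let $L$ be the set of edges of $F$ between them. In Step~3, the validity and the type of a combination depend only on $L$ and on the two types combined. We may therefore replace $F_{Z_1}$ and $F_{Z_2}$ by their stored representatives, and the weight does not decrease. Finally, the test in Step~4 depends only on the type.
\end{proof}

\section{Correctness and Time Complexity}

Order the edges of $G$ lexicographically, first by the smaller end and then by the larger end. We say that an edge \emph{precedes} another if it is strictly earlier in this order.

Suppose that a linkage exists. Among those of maximum weight, choose one that covers as many vertices as possible. Among the linkages that cover this same vertex set, let $F$ be the one whose sorted edge list is lexicographically first. Put $H=F+M$. We shall prove that $F$ is decomposable.

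We modify $H$ by sequences of switches, never touching a tie. A sequence may create a pair that is removed again by a later step. Such a pair is called \emph{auxiliary}. It need not be an edge of $G$, and it counts neither as added nor as deleted. A modification is \emph{gainful} if it ends in a forest $F'+M$, where $F'$ is a linkage, and one of the following holds:
\begin{itemize}
\item[$\circ$] $F'$ covers a proper superset of the vertices covered by $F$; or
\item[$\circ$] $F'$ covers the same vertices, some edge is deleted, and every deleted edge is preceded by an added edge.
\end{itemize}

\begin{lemma}\label{l:gain}
There is no gainful modification.
\end{lemma}

\begin{proof}
The first case contradicts the choice of the covered set, since the weights are nonnegative. In the second case, the first added edge $e$ precedes all deleted edges, so $e$ is not deleted. Since the result has no parallel edges, $e\notin F$. Thus the first edge in which $F$ and $F'$ differ belongs to $F'$, contrary to the choice of $F$.
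\end{proof}

For an edge $vy\in F$ with $v<y$, define
\[
R(v,y)=\{w: w>v,\ w\prec y\},\qquad
K(v,y)=\{zw\in F: w\in R(v,y),\ z>v,\ z\notin R(v,y)\}.
\]
We call $w$ the \emph{inner end} of an edge $zw\in K(v,y)$.

\begin{lemma}\label{l:cut}
The edges of $K(v,y)$ have distinct inner ends. With at most $r+2$ exceptions, these ends are pairwise adjacent and each has an $F$-neighbor smaller than $v$.
\end{lemma}

\begin{proof}
Write $R=R(v,y)$ and $K=K(v,y)$. By Lemma~\ref{l:order}(i), $v$ is adjacent to every vertex of $R$. If $zw\in K$ has inner end $w$, then $z\sim y$. Indeed, $z\not\prec y$ by definition, and $y\preceq z$ would give $w\prec z$.

Let $P$ be the path of $H$ that contains $vy$, oriented so that $v\to y$. If $zw\in K$ lay on another path, or had direction $w\to z$, the switch $(vy,wz)\mapsto(vw,yz)$ would give a forest. It would be gainful, because $vw$ precedes both deleted edges. Hence every edge of $K$ lies on $P$ and is directed into $R$. In particular, the inner ends are distinct.

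Close $P$ into a cycle by an auxiliary edge. List the edges of $K$ as $z_1w_1,\dots,z_sw_s$ in the order in which they occur when the cycle is followed from $y$ to $v$. For $i<s$, let $Q_i$ be the longest forward subpath that starts at $w_i$, uses only edges of $F$, and stays in $R$. Let $a_i\to b_i$ be the next edge of the cycle, where $a_i$ is the last vertex of $Q_i$. This edge lies between $w_i$ and $z_{i+1}$.

Declare the index $s$ exceptional, together with every $i<s$ for which $a_ib_i$ is a tie or the closing edge. There are at most $r+2$ exceptional indices. Let $i$ be any other index. Then $b_i\notin R$. Since no edge of $K$ is directed out of $R$, we have $b_i\le v$. Since $b_i$ occurs no later than $z_{i+1}$, in fact $b_i<v$.

Let $j>i$. Replacing $vy$ and $z_jw_j$ by $yz_j$ and $vw_j$ splits the cycle in two. One cycle contains $vw_j$ and the other contains the path $z_iQ_ib_i$. By Lemma~\ref{l:switch}(iii), switching $vw_j$ with any edge of that path, in either way, restores a single cycle. Removing the closing edge then gives a path. We use this in two situations.

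First, suppose that $w_j$ has no neighbor on $z_iQ_i$. We cannot have $z_i\prec w_j$, since $w_j\prec y$ and $z_i\sim y$. Hence $w_j\prec a_i$ by Lemma~\ref{l:order}(ii), and $b_i\sim w_j$ by Lemma~\ref{l:order}(i). Replace $vw_j$ and $a_ib_i$ by $va_i$ and $b_iw_j$. The edge $b_iw_j$ precedes all three deleted edges, so the modification is gainful.

Second, suppose that $z_iQ_i$ has an edge $xx'$ with $x\sim w_j$ and $x'\in Q_i$. Replace $vw_j$ and $xx'$ by $vx'$ and $xw_j$. Now $vx'$ precedes all three deleted edges, and the modification is again gainful.

Neither situation can occur. It follows that $Q_i$ consists of $w_i$ alone and that $w_i\sim w_j$. Moreover, $b_i<v$ is an $F$-neighbor of $w_i$.
\end{proof}

Let $Y_t$ be the set of vertices of $B_t$ that have an $F$-neighbor in $\{1,\dots,t\}$. The next lemma is the main step, and it is the reason for ordering the vertices by height. The idea is as follows. Vertices of a large clique in $Y_t$ could be joined to one another, which would release their earlier neighbors. The heights provide a long chain running parallel to these neighbors. A count along the chain finds an improving exchange that leaves two loose ends. We move these ends up the chain until the released vertices can absorb them.

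\begin{lemma}\label{l:clique}
For every $t$, each clique contained in $Y_t$ has fewer than $\omega$ vertices.
\end{lemma}

\begin{proof}
Put $m=\omega/2=4(r+4)^2$ and $c=4r+8$. Suppose that $Y_t$ contains a clique of size $2m$. For each of its vertices choose an edge of $F$ to $\{1,\dots,t\}$. Orient the paths of $H$. After reversing all of them if necessary, $m$ of the chosen edges have the form $v_i\to y_i$ with $v_i\le t<y_i$.

The vertices $v_i$ are distinct. They are pairwise nonadjacent, since otherwise a switch $(v_iy_i,v_jy_j)\mapsto(v_iv_j,y_iy_j)$ would be gainful. Number them so that $v_1\prec\dots\prec v_m$, and put
\[
y=y_1,\qquad \alpha=h(v_3).
\]
Every $v_i$ is adjacent to $y$, because $v_i<y$ and because $v_i\prec y$ would imply $v_1\prec y$. Also $\alpha+m-3\le h(v_m)\le h(y_i)$ for all $i$.

Let $U$ be a chain below $y$ whose spans partition $[0,h(y))$, as in Lemma~\ref{l:order}(iv). It is an independent set. It contains no $v_i$ and no $y_i$, since these vertices are equal or adjacent to $y$. Call a vertex $u\in U$
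\begin{itemize}
\item[$\circ$] \emph{high} if $\alpha+c\le h(u)<h(v_m)$;
\item[$\circ$] \emph{good} if it is covered and every $F$-neighbor $x$ of $u$ satisfies $h(x)\le\min\{\alpha,\,h(u)-c\}$.
\end{itemize}
A high vertex is smaller than every $y_i$. By Lemma~\ref{l:order}(i), it is adjacent to $v_1,v_2,v_3$.

\medskip
\noindent{\bf Step 1: A long run of good vertices.}
Let $u$ be high. The switch $(v_1y_1,v_2y_2)\mapsto(v_1v_2,y_1y_2)$ gives a forest with the auxiliary edge $v_1v_2$. If $u$ were uncovered, replacing this edge by the path $v_1uv_2$ would be gainful. So $u$ is covered.

Suppose that $u$ is not good. Then it has an $F$-neighbor $x$ with $h(x)>\alpha$. If $x\prec y$, then $x$ is also adjacent to $v_1$ and $v_2$. In that case make the switch above, and apply Lemma~\ref{l:switch}(v) to $v_1v_2$ and $xu$. The new edge $v_1x$ or $v_1u$ precedes all three deleted edges, so this is gainful. Hence $x\not\prec y$, and $xu$ is an edge of $K(v_1,y)$ with inner end $u$. Since $U$ is independent, Lemma~\ref{l:cut} shows that at most $r+3$ high vertices are not good.

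The spans of the high vertices cover $[\alpha+c+1,\,h(v_m))$, an interval of length at least $m-c-4$. The good high vertices therefore form at most $r+4$ runs of consecutive vertices of $U$, with total $f$-value at least
\[
m-c-4-2(r+3)=(r+4)(c+2)+6 .
\]
Choose a run with $f$-value at least $c+2$. Extend it downward in $U$ for as long as the vertices are good. Call the resulting chain $W$, and let $w^*$ be its largest vertex. All vertices of $W$ are good, and its largest $2r+4$ vertices are high.

\medskip
\noindent{\bf Step 2: Moving an auxiliary edge along $W$.}
Consider a multigraph $H'$ obtained from $H$ by deleting some edges of $F$ incident with $U$, adding some edges of $G$, and adding one auxiliary edge $pq$, where $p,q\in W$ and $p\preceq q$. We allow $p=q$. Call $H'$ \emph{repairable} if the following hold.
\begin{enumerate}
\item[(a)] All degrees are as in $H$, except that one uncovered vertex may now have degree two.
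\item[(b)] Every $u\in W$ with $u\succ p$ and $u\ne q$ has the same incident edges as in $H$.
\item[(c)] Either $H'$ is a forest, or it has exactly one cycle, and this cycle contains $pq$ and avoids $w^*$.
\end{enumerate}

\noindent\emph{Claim. A repairable $H'$ can be turned into a forest $F'+M$ with the same degrees, where $F'$ is a linkage. In doing so, no previously added edge of $G$ is removed, and every further deleted edge is preceded by an added edge.}

\smallskip
Call $u\in W$ \emph{usable} if $u\succ p$, $u\ne q$, and $u$ is not a terminal in the component of $pq$. That component contains at most $2r+2$ terminals, since a terminal that is not an end of a tie has degree one. So at most $2r+3$ vertices of $W$ above $p$ are unusable.

Suppose that a usable vertex exists, and let $u$ be the smallest one. It is at most $2r+4$ places above $p$ in $W$, so $h(u)\le h(p)+c$. Choose an edge $xu\in F$ as follows. If $u$ is outside the component of $pq$, choose any. Otherwise $u$ is a nonterminal with its two original edges; orient the component so that $p\to q$, and choose the edge $x\to u$. Make the switch
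\[
(pq,xu)\mapsto(px,qu),
\]
and let $qu$ be the new auxiliary edge.

Since $u$ is good, $h(x)\le h(u)-c\le h(p)$. Hence $x\sim p$ by Lemma~\ref{l:order}(i). The edge $xp$ precedes $xu$, because $p<u$. Conditions (a) and (b) persist, as $x\notin U$. Condition (c) persists by Lemma~\ref{l:switch}(i)--(iii): a forest stays a forest, and a cycle either keeps its vertex set or is absorbed into a path.

Rename the ends of the auxiliary edge so that $p\preceq q$, and repeat. Each round moves one end upward, so eventually no vertex is usable. At that point there is no cycle, since otherwise $w^*$ would be usable. Moreover, $p$ and $q$ are among the largest $2r+4$ vertices of $W$, so both are high.

The edges $v_1y_1,v_2y_2,v_3y_3$ are still present, because they do not meet $U$. By Lemma~\ref{l:switch}(iv), we can replace two of them by $y_iy_j$ and an auxiliary edge $v_iv_j$. Now apply Lemma~\ref{l:switch}(v) to $v_iv_j$ and $pq$. This joins each of $v_i,v_j$ to a high vertex by an edge of $G$, and these two edges precede $v_iy_i$ and $v_jy_j$, respectively. No auxiliary edge remains, and the Claim is proved.

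\medskip
\noindent{\bf Step 3: Neighbors of $W$ with disjoint spans.}
If $W$ does not start at the smallest vertex of $U$, let $g$ be the vertex of $U$ immediately below $W$. It is not good. Thus either $g$ is uncovered, or it has an $F$-neighbor $z$ with
\begin{equation}\label{e:z}
h(z)>\min\{\alpha,\,h(g)-c\}.
\end{equation}
Orient the paths of $H$ afresh, so that $g\to z$ if $z$ is defined.

Mark every edge of $F$ that is directed into $W$. In addition, consider each path that meets $W$ and contains neither $w^*$ nor $g$. Mark the edge by which this path leaves $W$ for the last time, provided that the path does not end in $W$ and that this edge is in $F$. The end of a marked edge outside $W$ is its \emph{foot}. Distinct marked edges have distinct feet. Let $X$ be the set of feet. We claim that
\begin{equation}\label{e:feet}
f(X)\ge f(W)-2r-2 .
\end{equation}
The set $W$ is independent and covered, so exactly $f(W)$ edges of $F$ meet it. Deleting $W$ cuts the paths that meet it into segments, each attached to $W$ by at most two edges of $F$.

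Consider a segment that is followed by a vertex of $W$, and let $x$ be its last vertex. Suppose that $x$ is not an end of a tie. Then $x$ is a foot. If the segment is attached twice, then $x$ has degree two in $F$, so $f(x)=2$. Thus $f(x)$ accounts for all the attaching edges of $F$. If $x$ is an end of a tie, at most one such edge is unaccounted for, and this happens at most $2r$ times. Finally, an edge of $F$ that attaches the last segment of a path is marked, except possibly on the paths through $w^*$ and $g$. This proves \eqref{e:feet}.

Next we show that \emph{the feet have pairwise disjoint spans}. Suppose that $xp$ and $x'q$ are marked edges whose feet $x<x'$ have intersecting spans. Then $x\sim x'$, and $h(x')\le h(x)+1<h(p)$ because $p$ is good. Also $x'<q$. Hence $xx'$ precedes both marked edges. Make the switch $(xp,x'q)\mapsto(xx',pq)$, with $pq$ auxiliary.

If the two edges lie on different paths, or are both directed into $W$, the result is a forest. Otherwise they lie on one path; one of them enters $W$, and the other leaves $W$ for the last time. The switch then closes the stretch between $p$ and $q$ into a cycle and joins the two outer parts into a path. By the marking rule, this cycle avoids $w^*$. In all cases the result is repairable, and the Claim completes it to a gainful modification. This contradiction proves that the spans are disjoint.

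\medskip
\noindent{\bf Step 4: The lower end of $W$.}
Every foot has height at most $\alpha$, so the spans of the feet lie in $[0,\alpha+2)$. If $g$ is undefined, the spans of $W$ start at $0$, and $f(W)\ge(\alpha+c)+(c+2)$. Then \eqref{e:feet} gives $f(X)>\alpha+2$, which is impossible. So $g$ exists.

Put $\delta=\max\{0,\,\alpha+c-2-h(g)\}$. The spans of $W$ start no later than $h(g)+2$, and those of the run chosen in Step~1 start no earlier than $\alpha+c$. Hence $f(W)\ge\delta+c+2$. The feet of height greater than $h(g)-c$ have disjoint spans in $[h(g)-c+1,\,\alpha+2)$, so their total $f$-value is at most $\delta+3$. By \eqref{e:feet}, the other feet have total $f$-value at least
\[
(\delta+c+2)-(2r+2)-(\delta+3)=2r+5\ge5 .
\]
Thus there are three marked edges $x_ip_i$, $i=1,2,3$, with $p_i\in W$ and
\begin{equation}\label{e:x}
h(x_i)\le\min\{\alpha,\,h(g)-c\}.
\end{equation}
Since $g\prec p_i$, Lemma~\ref{l:order}(i) gives $x_i\sim g$. We distinguish three cases.

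\smallskip
{\bf Case A:} $g$ is uncovered. By Lemma~\ref{l:switch}(iv), replace two of the three edges by auxiliary edges $x_ix_j$ and $p_ip_j$, keeping a forest. Replace $x_ix_j$ by the path $x_igx_j$. The result is repairable, and the Claim gives a linkage that covers $g$ in addition to all vertices covered by $F$. This is gainful.

\smallskip
{\bf Case B:} $g$ is covered and $z\sim p_i$ for some $i$. If $x_ip_i$ lies on the path through $g$, then $x_i\to p_i$ by the marking rule. Hence the switch $(x_ip_i,gz)\mapsto(x_ig,p_iz)$ gives a forest. We have $x_i<g<p_i$, and $x_i<z$ by \eqref{e:z} and \eqref{e:x}. So $x_ig$ precedes both deleted edges, and the switch is gainful.

\smallskip
{\bf Case C:} $g$ is covered and $z$ is adjacent to no $p_i$. Since $z\sim g$ and $g\prec p_i$, we cannot have $p_i\preceq z$. Thus $z\prec p_i$, and $x_i\sim z$ by \eqref{e:z}, \eqref{e:x} and Lemma~\ref{l:order}(i). Create $x_ix_j$ and $p_ip_j$ as in Case~A, and apply Lemma~\ref{l:switch}(v) to $x_ix_j$ and $gz$. The new edge at $x_i$ goes to $g$ or to $z$, so it precedes both $x_ip_i$ and $gz$. Likewise, the new edge at $x_j$ precedes $x_jp_j$. The result is a repairable forest with auxiliary edge $p_ip_j$, and the Claim completes it to a gainful modification.

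\smallskip
Each case contradicts Lemma~\ref{l:gain}.
\end{proof}

Let $\mathcal D_t$ consist of $B_t$ and all the sets $D_t(Y)$ with $Y\subseteq Y_t$.

\begin{lemma}\label{l:down}
Every member of $\mathcal D_t$ other than $B_t$ equals $D_t(Y)$ for some $Y\subseteq Y_t$ with $|Y|<\omega$. For every $D\in\mathcal D_t$, at most $2\omega^2$ edges of $F$ join $D$ to $B_t\setminus D$.
\end{lemma}

\begin{proof}
There is nothing to prove for $B_t$. For $D=D_t(Y)$, replace $Y$ by its $\prec$-maximal elements. These form a clique, so $|Y|<\omega$ by Lemma~\ref{l:clique}.

For each $y\in Y$, fix an $F$-neighbor $v_y\le t$. Let $zw\in F$ with $w\in D$ and $z\in B_t\setminus D$, and choose $y\in Y$ with $w\preceq y$. If $w=y$, then $zw$ is the only edge of $F$ at $y$ other than $v_yy$. If $w\prec y$, then $zw\in K(v_y,y)$. By Lemma~\ref{l:cut}, all but at most $r+2$ of the inner ends of $K(v_y,y)$ form a clique in $Y_{v_y}$, and this clique has fewer than $\omega$ vertices. So each $y$ accounts for at most $\omega+r+2\le2\omega$ edges.
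\end{proof}

\begin{theorem}\label{t:correct}
The linkage $F$ is decomposable. Consequently, Algorithm Heaviest\_Linkage returns a $(T,M)$-linkage of maximum weight whenever a linkage exists.
\end{theorem}

\begin{proof}
Call a nonempty set $Z$ a \emph{$t$-piece} if $Z=D\setminus D'$ for members $D'\subseteq D$ of $\mathcal D_t$, and $|Z\cap Y_t|\le3$. A \emph{piece} is a $t$-piece for some $t$. The set $V$ is a $0$-piece, and by Lemma~\ref{l:down} every piece is a block.

At most six edges of $F$ join a $t$-piece $Z$ to $\{1,\dots,t\}$. An edge from $Z$ to $B_t\setminus Z$ has exactly one end in $D$ or exactly one end in $D'$. Hence at most $4\omega^2+6=\beta$ edges of $F$ leave $Z$. The same bound holds for a single vertex. It remains to split each piece $Z$ with $|Z|\ge2$ into two sets, each of which is a piece or a single vertex. Choose $t$ as large as possible such that $Z=D\setminus D'$ is a $t$-piece.

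Suppose that $|Z\cap Y_t|\ge2$. Let $y$ be the smallest vertex of $Z\cap Y_t$, and put $D''=D'\cup D_t(\{y\})$. Then $D''\in\mathcal D_t$ and $D'\subseteq D''\subseteq D$. The set $D''\setminus D'$ contains $y$ and no other vertex of $Z\cap Y_t$. Thus $D''\setminus D'$ and $D\setminus D''$ are $t$-pieces that partition $Z$.

Suppose that $|Z\cap Y_t|\le1$. For $Y\subseteq Y_t$ we have $Y\setminus\{t+1\}\subseteq Y_{t+1}$ and
\[
D_t(Y)\setminus\{t+1\}=D_{t+1}(Y\setminus\{t+1\}).
\]
So deleting $t+1$ turns members of $\mathcal D_t$ into members of $\mathcal D_{t+1}$. The vertices of $Y_{t+1}\setminus Y_t$ are $F$-neighbors of $t+1$, and there are at most two of them. Hence $Z\setminus\{t+1\}$ is a $(t+1)$-piece. By the choice of $t$, we have $t+1\in Z$. We split $Z$ into $\{t+1\}$ and $Z\setminus\{t+1\}$.

Thus $F$ is decomposable, and Lemma~\ref{l:dp} completes the proof.
\end{proof}

We turn to the running time. There are $n^{O(\omega)}$ blocks. A type names at most $\beta+2r$ vertices, each with its deficiency and a representative of its component, so there are $n^{O(\beta+r)}$ types. There are $n^{O(\beta)}$ choices of $L$ in Step~3 of the algorithm. Since $\beta=O((r+1)^4)$, we obtain the following.

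\begin{theorem}\label{t:time}
Let $G$ be a cocomparability graph on $n$ vertices with nonnegative vertex weights, let $T\subseteq V(G)$ be arbitrary, and let $M$ be a set of $r$ ties. With $n^{O((r+1)^4)}$ elementary steps and additions and comparisons of weights, one can find a $(T,M)$-linkage of maximum weight or determine that none exists. In particular, a heaviest $T$-linkage can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{t:kpc}
The $k$-fixed-endpoint path cover problem, with $k$ part of the input, is solvable in polynomial time on cocomparability graphs.
\end{theorem}

\begin{proof}
For an integer $p\ge1$ with $k/2\le p\le n$, let $G_p$ arise from $G$ by adding $2p-k$ new vertices, adjacent to one another and to all of $V$. This is a cocomparability graph, since the new vertices can be made incomparable to all others. Let $T_p$ consist of $T$ and the new vertices. We show that $G$ has a cover of the required kind with at most $p$ paths if and only if $G_p$ has a $T_p$-linkage that covers every vertex.

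Take such a cover with $q\le p$ paths. Give each path two end positions, even if it has only one vertex, and let each terminal occupy one position. Attach a different new vertex at each of the other $2q-k$ positions. Join the remaining $2(p-q)$ new vertices in pairs. The result is a spanning $T_p$-linkage.

Conversely, a spanning $T_p$-linkage has $p$ paths, and every new vertex is an endpoint. Deleting the new vertices leaves a path cover of $G$ with at most $p$ paths in which every terminal is an endpoint.

It therefore suffices to apply Theorem~\ref{t:time} with unit weights to each $G_p$, and to take the least $p$ for which the returned linkage is spanning.
\end{proof}

\section{Related Results on Nearly Cocomparability Graphs}

Let $\mathcal C_d$ be the class of graphs $G$ that have a set $S$ of at most $d$ vertices such that $G-S$ is a cocomparability graph. The neighborhoods of the vertices of $S$ are arbitrary. The Hamiltonian cycle problem on $\mathcal C_1$ already contains 2HP on cocomparability graphs: add one vertex adjacent only to the two prescribed ends.

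\begin{theorem}\label{t:near}
For every fixed $d$, there is a polynomial-time algorithm that, given $G\in\mathcal C_d$, an arbitrary set $T\subseteq V(G)$ and nonnegative vertex weights, finds a $T$-linkage of maximum weight or reports that none exists.
\end{theorem}

\begin{proof}
Find $S$ by trying all sets of at most $d$ vertices. Then enumerate the possibilities for the set $A$ of linkage edges that meet $S$. We require that $A$ is acyclic, that $\deg_A(v)\le f(v)$ for every $v$, and that each vertex of $S$ has degree $1$ in $A$ if it is a terminal and degree $0$ or $2$ otherwise. Since $|A|\le2d$, there are $n^{O(d)}$ possibilities.

For a given $A$, obtain $G'$ from $G$ by deleting $S$ and all vertices $v$ with $\deg_A(v)=f(v)$. This is a cocomparability graph. Let $T'$ consist of the vertices of $G'$ that are in $T$ or have degree $1$ in $A$. For each path component of $A$ with both ends in $G'$, put a tie between these ends. Each such component meets $S$, so the resulting set $M$ has at most $d$ ties.

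A set $F'\subseteq E(G')$ is a $(T',M)$-linkage of $G'$ exactly when $F'\cup A$ is a $T$-linkage of $G$. Indeed, the degree conditions agree, and the cycles of $F'\cup A$ correspond to those of $F'+M$. Every $T$-linkage whose edges at $S$ are those of $A$ arises in this way. The two weights differ by the weight of the deleted vertices covered by $A$, which does not depend on $F'$. Apply Theorem~\ref{t:time} for each $A$, and keep the heaviest result.
\end{proof}

\begin{corollary}
For every fixed $d$, the following problems are solvable in polynomial time on $\mathcal C_d$, and in particular on interval, permutation, trapezoid and cocomparability graphs:
\begin{enumerate}
\item[(i)] kPC with an arbitrary terminal set, including minimum path cover;
\item[(ii)] finding a heaviest path with zero, one or two prescribed endpoints, for nonnegative vertex weights, including HP, 1HP and 2HP;
\item[(iii)] finding a heaviest cycle, for nonnegative vertex weights, including the Hamiltonian cycle problem.
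\end{enumerate}
\end{corollary}

\begin{proof}
The class $\mathcal C_d$ is closed under adding universal vertices, so the reduction in Theorem~\ref{t:kpc} gives (i). An $\{s,t\}$-linkage is a single path from $s$ to $t$. This gives (ii), after trying all choices for the ends that are not prescribed and checking one-vertex paths separately. For (iii), try all choices of three consecutive vertices $s,x,t$ of the cycle, and find a heaviest path from $s$ to $t$ in $G-x$.
\end{proof}

\section{Concluding Remarks}

Prescribing any set of endpoints leaves the path cover problem polynomial on cocomparability graphs. Our constants for $r=0$ are $\omega=128$ and $\beta=65542$, and we have not tried to reduce them. An algorithm of small degree, even for 2HP on permutation graphs, would be of interest.

In Theorem~\ref{t:near} the exponent grows with $d$, and our method does not show whether the problem is fixed-parameter tractable in $d$. Our switches also change which terminals are joined to which, so the results do not cover path covers in which the terminals are paired in advance. Finally, the proof uses the transitivity of $\prec$ throughout, and we leave open whether kPC is polynomial on the larger class of graphs without asteroidal triples.

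\end{document}
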